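\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[square,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\boldheader}[1]{\medskip\noindent{\bfseries\boldmath #1:}\quad}

\title{{\huge Short Tours by Twin Stars:}\\[3mm]
\Large 7/5-approximation for graphic TSP with a single $T$-join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seb\H{o} and Vygen showed how to find, in cubic time, a tour of a connected graph whose length is at most $7/5$ times the LP lower bound. We give a much shorter proof of this theorem.

Our algorithm takes an arbitrary depth-first search tree, adds one vertex for each tree edge, and computes one minimum $T$-join. This join is already the tour. The analysis consists of one explicit fractional $T$-join. It needs no ear-decompositions, matroids, or removable pairings.

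In a separate section we shorten the proofs of the two companion results, $3/2$ for connected-$T$-joins and $4/3$ for $2$-edge-connected spanning subgraphs.

\medskip\noindent
{\bf keywords:} traveling salesman problem, graphic TSP, depth-first search, $T$-join, integrality ratio.
\end{abstract}

\section{Introduction}

A traveling salesman tour must be connected and must have even degrees. The classical $\frac32$-approximation algorithm of \citet{Chr76} and \citet{Ser78} pays for these two properties one after the other, with a spanning tree and a $T$-join. For unweighted graphs better ratios are known, but their proofs are considerably longer. We show that the ratio $\frac75$ can be reached with the classical tools alone, by letting the $T$-join provide both properties.

\boldheader{Notation and Terminology}
Throughout, $G=(V,E)$ is a connected undirected graph with $n\ge2$ vertices. The cut $\delta(W)$ consists of the edges that leave the vertex set $W$, and $x(F)$ stands for $\sum_{e\in F}x_e$. The graph $2G$ has two copies of each edge of $G$.

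Let $T$ be a vertex set of even size. A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$. A \emph{$T$-cut} is a cut $\delta(W)$ with $|W\cap T|$ odd. Summing degrees over $W$ shows that a $T$-cut shares an odd number of edges with every $T$-join. A \emph{connected-$T$-join} of $G$ is a $T$-join of $2G$ that connects all vertices, and a \emph{tour} is a connected-$\emptyset$-join.

\boldheader{Problems}
The \emph{graphic TSP} asks for a tour with fewest edges. Its standard lower bound is
\[
\lp(G):=\min\bigl\{x(E): x\in\mathbb R_{\ge0}^E,\ x(\delta(W))\ge2\text{ for all }\emptyset\ne W\subsetneq V\bigr\}.
\]
Two related problems ask for a smallest connected-$T$-join and for a smallest $2$-edge-connected spanning subgraph (\emph{2ECSS}) of $2G$. Parallel edges affect neither these optima nor the LP bounds, so we take $G$ to be simple.

\boldheader{Previous Results}
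\citet{Wol80} proved that the classical algorithm uses at most $\frac32\lp(G)$ edges, by observing that half of an LP solution covers every $T$-cut. For the graphic TSP, \citet{OSS11} were the first to get below $\frac32$. \citet{MS11} reached $1.461$ with removable pairings built on a depth-first search (DFS) tree, and \citet{Muc12} lowered the bound for their algorithm to $\frac{13}9$.

The main theorem of \citet{SV14} gives a tour with at most $\frac75\lp(G)$ edges in $O(n^3)$ time; see also the book of \citet{TV24}. The proof starts from a theorem of \citet{Fra93} on even ears, makes the ear-decomposition ``nice'', and optimizes its short ears by matroid intersection. It then balances the resulting tour against a second one that comes from a removable pairing.

Recently \citet{GST26} improved the ratio to $\frac{89}{64}$. They extend removable pairs to the stars of a DFS tree, and optimize parity correction and reconnection together by $b$-matching. Their algorithm solves the LP and lets an optimum extreme point guide the search. Their analysis combines two fractional points that satisfy the blossom inequalities, and relies on the sparsity of the extreme point.

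\boldheader{Our results and methods}
We prove the theorem of Seb\H{o} and Vygen in full, including the LP bound and the running time (Theorem~\ref{thm:tsp}). Section~\ref{sec:stars} defines a graph on $2n-1$ vertices in which every join with the right parities is a tour of $G$. Section~\ref{sec:lb} proves one inequality for LP solutions. Section~\ref{sec:tsp} writes down a fractional join of value at most $\frac75\lp(G)$.

The closest earlier work is that of \citet{GST26}. The stars that we use, their connectivity property, and the idea of optimizing over all ways of meeting them appear there. The use of DFS trees, with an auxiliary vertex for each star, goes back to \citet{MS11}. We add two things. First, we \emph{copy} the edges of a star to its auxiliary vertex instead of moving them, which turns the optimization into an ordinary unweighted $T$-join problem. Second, our fractional join works for \emph{every} DFS tree and \emph{every} LP solution. Hence the algorithm solves no LP, and the analysis needs neither extreme points nor $2$-connectivity.

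\citet{SV14} also obtained the ratios $\frac32$ and $\frac43$ for the two related problems. We prove these in Section~\ref{sec:related} by pruning their arguments. That section plays no role in the proof of the main theorem.

\boldheader{Preliminaries}
Apart from depth-first search, the proof of Theorem~\ref{thm:tsp} uses only the following classical result.

\begin{theorem}[\citet{EJ73}]\label{thm:ej}
Let $H$ be a connected graph and $T\subseteq V(H)$ with $|T|$ even. If $y\in\mathbb R_{\ge0}^{E(H)}$ satisfies $y(C)\ge1$ for every $T$-cut $C$, then $H$ has a $T$-join with at most $y(E(H))$ edges.
\end{theorem}

A smallest $T$-join can be computed by weighted matching in $O(|V(H)|^3)$ time (\citet{EJ73}, \citet{Gab73}).

\section{Stars and Twins}\label{sec:stars}

Let $S$ be the edge set of any DFS tree of $G$, with root $r$. Thus every edge of $G$ joins a vertex, its \emph{upper end}, to a descendant, its \emph{lower end}. Let $D_v$ be the set of descendants of $v$, including $v$. For $v\ne r$ let $p(v)$ be the parent of $v$, let $e_v:=\{p(v),v\}$, and split the cut $\delta(D_v)$ into
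\[
A_v:=\{e\in\delta(D_v): p(v)\in e\}\qquad\text{and}\qquad B_v:=\delta(D_v)\setminus A_v .
\]
We call $A_v$ a \emph{star}. The stars partition $E$: an edge lies in $A_v$ exactly when $v$ is the child of its upper end on the way to its lower end. In particular, each edge of $B_v$ lies in a star $A_w$ where $w$ is a proper ancestor of $v$.

\begin{definition}
The graph $\hat G$ arises from $G$ by adding, for each $v\ne r$, a new vertex $v^*$, called a \emph{twin} of $p(v)$, and for each edge $e=\{p(v),w\}\in A_v$ a new edge $e^*:=\{v^*,w\}$. Let
\[
\hat S:=S\cup\{e_v^*:v\ne r\},
\]
and let $\hat T$ be the set of vertices that have odd degree in $\hat S$.
\end{definition}

No two twins are adjacent. The set $\hat S$ is a spanning tree of $\hat G$, in which $v^*$ is a leaf attached to $v$. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 old/.style={circle,draw,minimum size=17pt,inner sep=0pt},
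 twin/.style={draw,minimum size=16pt,inner sep=0pt},
 tree/.style={line width=1.6pt}, other/.style={gray,line width=.8pt}]
\node[old] (r) at (0,0) {$r$};   \node[old] (u) at (1.6,0) {$u$};
\node[old] (v) at (3.2,0) {$v$}; \node[old] (w) at (4.8,0) {$w$};
\draw[tree] (r)--(u)--(v)--(w);
\draw[other] (r) to[bend right=35] (v);
\draw[other] (u) to[bend right=35] (w);
\begin{scope}[xshift=7.2cm]
\node[old] (r2) at (0,0) {$r$};   \node[old] (u2) at (1.6,0) {$u$};
\node[old] (v2) at (3.2,0) {$v$}; \node[old] (w2) at (4.8,0) {$w$};
\node[twin] (us) at (0,1.3) {$u^*$};
\node[twin] (vs) at (1.6,1.3) {$v^*$};
\node[twin] (ws) at (3.2,1.3) {$w^*$};
\draw[tree] (r2)--(u2)--(v2)--(w2);
\draw[tree] (us)--(u2) (vs)--(v2) (ws)--(w2);
\draw[other] (us)--(v2) (vs)--(w2);
\draw[other] (r2) to[bend right=35] (v2);
\draw[other] (u2) to[bend right=35] (w2);
\end{scope}
\end{tikzpicture}
\caption{\small The graphs $G$ and $\hat G$, with $S$ and $\hat S$ in bold. Here $\hat T$ contains all vertices except $w$. The $\hat T$-join $\{ru,\,v^*w,\,w^*w,\,u^*v\}$ becomes the tour $r,u,w,v,r$.}\label{fig}
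\end{figure}

\begin{lemma}\label{lem:tour}
Identifying each twin $v^*$ with $p(v)$ turns every $\hat T$-join $J$ of $\hat G$ into a tour $F$ of $G$ with $|F|=|J|$.
\end{lemma}

\begin{proof}
The identification turns $\hat G$ into $2G$. It turns $\hat S$ into two copies of $S$, in which all degrees are even. Since $J$ and $\hat S$ have the same degree parity at every vertex of $\hat G$, all degrees in $F$ are even too.

Every twin is a leaf of $\hat S$. So it belongs to $\hat T$ and is incident to an edge of $J$. Hence $F$ contains an edge between $p(v)$ and $D_v$ for every $v\ne r$. By induction from the leaves of $S$ to the root, each set $D_u$ induces a connected subgraph of $(V,F)$. Finally, $D_r=V$.
\end{proof}

\section{A Lower Bound}\label{sec:lb}

For the analysis, fix an optimum solution $x$ of $\lp(G)$. For $v\ne r$ put
\[
a_v:=x(A_v),\qquad b_v:=x(B_v),\qquad s_v:=\max\{0,\ a_v-2,\ a_v-b_v\}.
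\]
We call $s_v$ the \emph{excess} of the star $A_v$. Stars with positive excess raise the LP value:

\begin{lemma}\label{lem:lb}
$\displaystyle n-1+\frac12\sum_{v\ne r}s_v\ \le\ \lp(G)$.
\end{lemma}

\begin{proof}
Let $u\in V$, and let $K$ be the set of children $v$ of $u$ with $s_v>0$. We show that
\begin{equation}\label{eq:local}
\sum_{v\in K}s_v\ \le\
\begin{cases}x(\delta(u))&\text{if }u=r,\\ x(\delta(u))-2&\text{if }u\ne r.\end{cases}
\end{equation}
Summing over all $u$ then gives $\sum_{v\ne r}s_v\le 2x(E)-2(n-1)$, as required.

The stars $A_v$ ($v\in K$) are disjoint subsets of $\delta(u)$, and $s_v\le a_v$. This proves \eqref{eq:local} if $u=r$, and also if $s_v=a_v-2$ for some $v\in K$.

Otherwise $u\ne r$, and $s_v=a_v-b_v$ for all $v\in K$. The set $W:=\{u\}\cup\bigcup_{v\in K}D_v$ does not contain $r$, and the stars $A_v$ ($v\in K$) lie inside it. Therefore
\[
2\ \le\ x(\delta(W))\ \le\ x(\delta(u))-\sum_{v\in K}a_v+\sum_{v\in K}b_v\ =\ x(\delta(u))-\sum_{v\in K}s_v.\qedhere
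\]
\end{proof}

\section{7/5-Approximation for Graphic TSP}\label{sec:tsp}

\begin{theorem}[\citet{SV14}]\label{thm:tsp}
For every connected graph $G$, a tour with at most $\frac75\lp(G)$ edges can be computed in $O(n^3)$ time.
\end{theorem}

\begin{proof}
Take any DFS tree, compute a smallest $\hat T$-join in $\hat G$, and return the tour given by Lemma~\ref{lem:tour}. As $\hat G$ has $2n-1$ vertices, this takes $O(n^3)$ time.

We construct weights $y\ge0$ on the edges of $\hat G$, of total at most $7\,\lp(G)$, such that every $\hat T$-cut has weight at least $5$. Theorem~\ref{thm:ej}, applied to $y/5$, then finishes the proof.

For each $e\in E$, give weight $x_e$ to $e$ and weight $2x_e$ to $e^*$. In addition, for each $v\ne r$, give a \emph{bonus} of
\[
1+s_v\ \text{ to }e_v\qquad\text{and}\qquad 5+2s_v-2a_v\ \text{ to }e_v^* .
\]
Since $s_v\ge0$ and $s_v\ge a_v-2$, every edge of $\hat S$ gets a bonus of at least $1$. The edges at a twin $v^*$ weigh $5+2s_v$ together. So by Lemma~\ref{lem:lb} the total weight is
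\[
x(E)+\sum_{v\ne r}\bigl((1+s_v)+(5+2s_v)\bigr)
\ =\ \lp(G)+6\Bigl(n-1+\frac12\sum_{v\ne r}s_v\Bigr)\ \le\ 7\,\lp(G).
\]

Now let $C$ be a $\hat T$-cut of $\hat G$. As $\hat S$ is a $\hat T$-join, $|C\cap\hat S|$ is odd.

\boldheader{Case 1} \emph{One side of $C$ consists of twins only.}
Then $C$ contains all edges at some twin $v^*$, so $y(C)\ge5+2s_v\ge5$.

\boldheader{Case 2} \emph{Both sides meet $V$, and $|C\cap\hat S|\ge3$.}
Then $C\cap E$ is a cut of $G$, and $x(C\cap E)\ge2$. Three bonuses bring this up to at least $5$.

\boldheader{Case 3} \emph{Both sides meet $V$, and $|C\cap\hat S|=1$.}
Since $S$ connects $V$, this one edge is some $e_v\in S$. The sides of $C$ are the two components of $\hat S-e_v$, so one of them is $D_v\cup\{w^*:w\in D_v\}$. Thus $C$ contains $A_v\cup B_v$. It also contains $e^*$ for each $e\in B_v$, because $e^*$ joins $D_v$ to a twin $w^*$ with $w\notin D_v$. Using $s_v\ge a_v-b_v$ and $a_v+b_v=x(\delta(D_v))\ge2$, we get
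\[
y(C)\ \ge\ (a_v+b_v)+2b_v+(1+s_v)\ \ge\ 2(a_v+b_v)+1\ \ge\ 5.\qedhere
\]
\end{proof}

The weights come from mixing two known ideas. Suppose that $a_v\le2$ for all $v$. The analysis of \citet{MS11} suggests the weights $\frac13$ on $\hat S$ plus $\frac23x$ on the new edges. This puts up to $\frac53$ on a twin, where only $1$ is needed. The vector $\frac12x$ of \citet{Wol80} puts nothing on the twins. Mixing the two in proportion $3:2$ removes the waste.

\section{The Two Related Problems}\label{sec:related}

This section follows the method of \citet{SV14}, to whom Lemmas~\ref{lem:ears} and~\ref{lem:connect} are due in substance. For connected-$T$-joins we observe that a greedy ear-decomposition can replace both Frank's theorem and nice ear-decompositions. For 2ECSS we merely omit the parts of their proof that are not needed.

For a partition $\mathcal W$ of $V$, let $\delta(\mathcal W)$ be the set of edges between different classes. The lower bound $\lp(G,T)$ for connected-$T$-joins is the minimum of $x(E)$ over all $x\ge0$ with
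\[
x(\delta(W))\ge2\ \ (\emptyset\ne W\subsetneq V,\ |W\cap T|\text{ even}),\qquad
x(\delta(\mathcal W))\ge|\mathcal W|-1\ \ (\mathcal W\text{ a partition of }V).
\]
We have $\lp(G,T)\ge n-1$ and $\lp(G,\emptyset)=\lp(G)$.

Suppose that $G$ is the union of two graphs $G_1,G_2$ sharing just one vertex $v$. Let $T_i$ be the even subset of $V(G_i)$ that agrees with $T$ on $V(G_i)\setminus\{v\}$. Solutions for $(G_1,T_1)$ and $(G_2,T_2)$ combine to one for $(G,T)$. Moreover, a feasible $x$ restricts to a feasible solution of $\lp(G_i,T_i)$: extend each cut or partition of $G_i$ by putting the other graph with $v$. A single edge is a trivial instance. So we may assume that $G$ is $2$-vertex-connected and $n\ge3$.

\subsection{Ears and routes}

An \emph{ear-decomposition} builds a graph from one vertex by adding \emph{ears}. An ear is a path with exactly its two ends in the current graph, or a circuit with exactly one vertex, its end, in the current graph. An \emph{$\ell$-ear} has $\ell$ edges and hence $\ell-1$ new, \emph{internal} vertices. It is \emph{even} if $\ell$ is even. An ear is \emph{attached} to an ear $P$ if one of its ends is internal to $P$.

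\begin{lemma}\label{lem:ears}
Let $H$ be given with an ear-decomposition with lengths $\ell_1,\dots,\ell_k$, and let $T\subseteq V(H)$ with $|T|$ even. In linear time one can find a $T$-join with at most $\sum_i\lfloor\ell_i/2\rfloor$ edges, and a connected-$T$-join with at most $\sum_i\bigl(\ell_i+\max\{0,\lfloor\ell_i/2\rfloor-2\}\bigr)$ edges.
\end{lemma}

\begin{proof}
Exactly two edge sets within the last ear give the required parities at its internal vertices, and they are complementary. Let $R$ be a smallest one. For the $T$-join take $R$. For the connected-$T$-join take the whole ear and double $R$; if $R\ne\emptyset$, drop both copies of one edge of $R$. Every internal vertex stays connected to an end. In both cases update the required parities at the ends, remove the ear, and use induction.
\end{proof}

We use the following theorem of \citet{Rad42}. Let $(R_C)_{C\in\mathcal C}$ be nonempty sets in a matroid with rank function $\rho$. The largest rank obtainable by choosing one element from each set is the minimum of $\rho(\bigcup_{C\in\mathcal K}R_C)+|\mathcal C\setminus\mathcal K|$ over all $\mathcal K\subseteq\mathcal C$.

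\begin{lemma}\label{lem:connect}
Let $X\subseteq V\setminus T$ be such that $G-X$ is connected, and each vertex of $X$ has at most one neighbor in $X$ and at least one outside. In $O(n^3)$ time one can find a connected spanning subgraph of $2G$ with at most $\lp(G,T)$ edges in which all vertices of $X$ have degree $2$ and no edge of $G-X$ is doubled.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of components of $G[X]$. A \emph{route} through $C\in\mathcal C$ is a walk with $|C|+1$ edges that visits all of $C$ and has both ends outside $X$. Regard it as an edge or loop between its ends, and let $\rho$ be the rank function of the resulting graphic matroid. Fix one route through $C$, and let $R_C$ consist of it and the routes obtained by changing either its first or its last edge. These $O(n)$ routes connect all neighbors of $C$.

Choose one route from each $R_C$ so that their rank $\mu$ is maximum. This is an intersection problem for two graphic matroids with rank $O(n)$ and $O(n^2)$ elements, which takes $O(n^3)$ time (\citet{GS85}). The chosen routes have $|X|+|\mathcal C|$ edges. Adding $n-|X|-1-\mu$ edges of $G-X$ makes them connected and spanning, with $n-1+|\mathcal C|-\mu$ edges in all.

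By Rado's theorem there is a $\mathcal K\subseteq\mathcal C$ with $|\mathcal C|-\mu=|\mathcal K|-q$, where $q:=\rho(\bigcup_{C\in\mathcal K}R_C)$. Let $Y:=\bigcup\mathcal K$, and let $E_Y$ be the set of edges meeting $Y$. The components of $(V,E_Y)$ form a partition $\mathcal W$ with $n-|Y|-q$ classes. Let $x$ be feasible for $\lp(G,T)$. The edges meeting any $C\in\mathcal C$ have $x$-weight at least $|C|+1$; for $C=\{a,b\}$ this is half the sum of the constraints for $\{a\}$, $\{b\}$ and $C$. Hence
\[
x(E)\ \ge\ x(E_Y)+x(\delta(\mathcal W))\ \ge\ (|Y|+|\mathcal K|)+(n-|Y|-q-1)\ =\ n-1+|\mathcal C|-\mu.\qedhere
\]
\end{proof}

\subsection{3/2-approximation for connected-{\boldmath$T$}-joins}

\begin{theorem}[\citet{SV14}]\label{thm:T}
For every connected graph $G$ and $T\subseteq V$ with $|T|$ even, a connected-$T$-join with at most $\frac32\lp(G,T)$ edges can be computed in $O(n^3)$ time.
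\end{theorem}

\begin{proof}
Start with a circuit $H$. While $G-V(H)$ has an edge, join its ends to $H$ by two disjoint paths (Menger's theorem) and add the resulting ear to $H$. Each step takes $O(n^2)$ time. At the end, all ears have at least three edges, and $I:=V\setminus V(H)$ is an independent set. We construct two solutions.

For the first, apply Lemma~\ref{lem:connect} to $X:=I\setminus T$. Add one edge at each vertex of $I\cap T$ that has even degree, and correct the remaining parities by a join in $H$.

For the second, link each vertex of $I\cap T$ to $H$ by one edge, and each vertex of $I\setminus T$ by a doubled edge. Add a connected join of $H$ with the parities still required.

Take both joins from Lemma~\ref{lem:ears}. For $\ell\ge3$, an $\ell$-ear contributes at most $2(\ell-1)$ to the sum of its two bounds. So the two solutions together have at most
\[
\lp(G,T)+2|I|+2(|V(H)|-1)\ =\ \lp(G,T)+2(n-1)\ \le\ 3\,\lp(G,T)
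\]
edges. Return the smaller one.
\end{proof}

\subsection{4/3-approximation for 2ECSS}

Only here do we need the following result.

\begin{theorem}[\citet{Fra93}, \citet{CSS01}]\label{thm:frank}
In a $2$-vertex-connected graph $G$ one can find, in $O(n|E|)$ time, an ear-decomposition with at most $\lp(G)-n+1$ even ears in which all ears but the first are paths.
\end{theorem}

\begin{theorem}[\citet{SV14}]\label{thm:2ec}
For every connected graph $G$, a 2ECSS of $2G$ with at most $\frac43\lp(G)$ edges can be computed in $O(n^3)$ time.
\end{theorem}

\begin{proof}
Take the ears of Theorem~\ref{thm:frank}, say $\varphi$ of them even, and discard the $1$-ears. We modify the $3$-ears as in \citet{CSS01} and \citet{SV14}. Each step preserves $\varphi$ and reduces the number of $3$-ears.

While possible, let $P=(u,a,b,w)$ be the first $3$-ear to which an ear is attached, and let $Q$ be the first ear attached to $P$, say at $a$. We maintain that no circuit is attached to a $3$-ear, so $Q$ is a path. If its other end is $b$, extend $Q$ by $ua$ and $bw$; otherwise extend it by $ab$ and $bw$. Then delete $P$ from the list of ears. If $Q$ has become a circuit, its end is $w$, which is not internal to a $3$-ear by the choice of $P$.

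Now nothing is attached to a $3$-ear. While an edge $aa'$ of $G$ links two $3$-ears $(u,a,b,w)$ and $(u',a',b',w')$, replace them by the $5$-ear $(w,b,a,a',b',w')$, placed last. Afterwards the set $X$ of internal vertices of $3$-ears satisfies the hypotheses of Lemma~\ref{lem:connect} with $T=\emptyset$, and the other ears decompose a spanning subgraph $H$ of $G-X$.

The union $F_1$ of all ears is a 2ECSS. So is the tour $F_2$ formed by the subgraph of Lemma~\ref{lem:connect} and a parity-correcting join $J$ in $H$, taken from Lemma~\ref{lem:ears}. A $3$-ear contributes $6$ to $2|F_1|+|J|$, and any other $\ell$-ear at most $2\ell+\lfloor\ell/2\rfloor$. Each contribution is at most $3(\ell-1)$ for odd $\ell$, and at most $3\ell$ for even $\ell$. Thus
\[
2|F_1|+|F_2|\ \le\ \lp(G)+3(n-1+\varphi)\ \le\ 4\,\lp(G),
\]
and we return the smaller of $F_1$ and $F_2$.
\end{proof}

If the input graph is $2$-edge-connected, doubled edges can be avoided at no cost. Delete one copy, and if the other becomes a bridge, add a different input edge across the same cut.

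\section{Remarks on Integrality Ratios}

\begin{corollary}
On shortest-path metrics of unweighted graphs, the subtour relaxation has integrality ratio at most $\frac75$.
\end{corollary}

\begin{proof}
Routing a solution of the subtour relaxation along shortest paths gives a feasible solution of $\lp(G)$ with the same value. Now apply Theorem~\ref{thm:tsp} and shortcut the tour.
\end{proof}

This integrality ratio is known to be at least $\frac43$, and it is at most $\frac{89}{64}$ by \citet{GST26}. We do not improve either bound. We also do not know whether $\frac75$ is tight for our algorithm when the DFS tree is arbitrary.

\end{document}
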